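\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vort}{vort}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\epsilon}
\newcommand{\Lie}{\mathcal{L}_u}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Qg}{\mathfrak{Q}^{(g)}}

\begin{document}

\title[Null structures of the relativistic Euler equations]
{The relativistic Euler equations: A short derivation of the null structures}
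\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disconzi and Speck proved that solutions of the relativistic Euler equations
satisfy a system of covariant wave, transport, and transport-div-curl
equations whose derivative-quadratic terms are null forms for the acoustical
metric. We give a short, self-contained proof of their theorem. It holds for an
arbitrary equation of state, uses the same unknowns, and produces every
inhomogeneous term explicitly; two misprinted coefficients are corrected. The
main point is that the vorticity, and the leading part of the modified
vorticity of the vorticity, are the magnetic parts of two-forms with simple Lie
derivatives along the flow. One identity, Faraday's law in the fluid frame,
then gives the evolution of both.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A relativistic perfect fluid carries sound waves, and it transports vorticity
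and entropy. First-order formulations of the Euler equations mix these two
kinds of propagation. The main theorem of Disconzi and Speck
\cite[Theorem~3.1]{DS} separates them, and it shows that the terms coupling them
have a null structure and lose no derivatives. That theorem was designed for
extending Christodoulou's analysis of shocks \cite{Ch} to flows with vorticity
and entropy, and it underlies the low-regularity results \cite{Yu,Zh}. The
surveys \cite{AS,Di} describe these applications.

The original proof is a computation that fills Sects.\,4--8 of \cite{DS}. The
purpose of this article is to replace it with a short one. Our proof occupies
Sects.\,\ref{S:prelim}--\ref{S:C}. It uses only Cartan's formula, the product
rule, and three-dimensional vector algebra. We do not revisit the local
well-posedness result that is deduced from the theorem in \cite[Sect.\,9]{DS}.

\subsection{Rough statement of the formulation}

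Let $h$ be the logarithmic enthalpy, $s$ the entropy, $u$ the four-velocity,
$S=ds$, $\varpi$ the vorticity, and $g$ the acoustical metric. Let $\cC$ and
$\cD$ be the modified versions of $\vort\varpi$ and $\dive S$ introduced in
\cite{DS}. Write $\fQ$ for null forms relative to $g$, and $\fL$ for terms that
are at most linear in the first derivatives of $(h,s,u,S,\varpi)$. Up to
coefficients, the system is
\begin{gather*}
\square_g h\simeq\cD+\fQ+\fL,\qquad
\square_g u\simeq\cC+\fQ+\fL,\qquad
\square_g s\simeq\cD+\fL,\\
u^\kappa\partial_\kappa S\simeq\fL,\qquad
u^\kappa\partial_\kappa\varpi\simeq\fL,\qquad
\vort S=0,\qquad \dive\varpi\simeq\fL,\\
u^\kappa\partial_\kappa\cD\simeq\cC+\fQ+\fL,\qquad
u^\kappa\partial_\kappa\cC\simeq(\partial u)\,\cC+(\partial h)\,\cD+\fQ+\fL.
\end{gather*}
Theorem~\ref{T:main} is the precise statement.

\subsection{The idea of the proof}

The hard equation is the one for $\cC$. In \cite{DS}, the derivative
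$u^\kappa\partial_\kappa\vort\varpi$ is expanded in components, four perfect
derivatives are extracted, and the remaining quadratic terms are sorted into
twenty-one groups, which are then examined one at a time. We avoid this
expansion by making the correction before differentiating. Put
$\sigma=c^{-2}dh$, where $c$ is the sound speed, and
\[
F=d\varpi-\sigma\wedge\varpi .
\]
The Lie derivative of $\varpi$ contains $-(\dive u)\varpi$, and that of $\sigma$
contains $-d(\dive u)$. Hence $d(\dive u)$ drops out of $\Lie F$. Faraday's law
turns this into a transport equation for the magnetic part of $F$. When the
entropy is constant, this magnetic part is $\cC$, and the null structure can be
read off at once.

Variable entropy adds one term that needs work. We compute it modulo multiples
of $u$, and then recover its $u$-component by differentiating a scalar
identity. Amp\`ere's law, which computes the divergence of a two-form, supplies
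the second-order terms both here and in the wave equation for $u$.

\subsection{Connections to earlier work}

The theorem, including the choice of $\cC$ and $\cD$, is due to Disconzi and
Speck. Its non-relativistic predecessors are due to Luk and Speck \cite{LS} and
Speck \cite{Sp}. Zhang \cite{Zh} rederived the wave-transport system for
constant entropy. We know of no earlier proof of the full theorem other than
that of \cite{DS}.

Our tools are classical. Writing the Euler equations in terms of the two-form
$d(Hu)$, with $H$ the enthalpy, is the approach of Lichnerowicz and Carter; see
\cite{Li,Go}. The splitting of Maxwell's equations relative to a
four-velocity, which is the content of Lemma~\ref{L:maxwell}, is standard in
cosmology; see Ellis \cite{El} and \cite{EvE}. Lie derivatives of $d(Hu)$ and
$d\varpi$ already appear in \cite[Sect.\,7]{DS}. For constant entropy we have
$F=n\,d(\varpi/n)$, with $n$ the number density, so $F$ is a relative of the
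specific vorticity used in \cite{LS}. What we contribute is the organization of
the proof around $F$ and the treatment of the entropy terms.

\section{A first-order formulation, geometric tensorfields, and the modified
fluid variables}\label{S:setup}

\subsection{Notation and conventions}

We work in rectangular coordinates on Minkowski spacetime, with
$\eta=\mathrm{diag}(-1,1,1,1)$ and $\eps_{0123}=1=-\eps^{0123}$. Vectorfields
and one-forms are identified using $\eta$. We write $X\cdot Y=X^\kappa Y_\kappa$,
$|X|^2=X\cdot X$, $\nabla f=df$, $\nabla_X=X^\kappa\partial_\kappa$, and
$\dive X=\partial_\kappa X^\kappa$. For forms,
\[
(dX)_{\alpha\beta}=\partial_\alpha X_\beta-\partial_\beta X_\alpha,\qquad
(X\wedge Y)_{\alpha\beta}=X_\alpha Y_\beta-Y_\alpha X_\beta,\qquad
(i_XF)_\beta=X^\alpha F_{\alpha\beta}.
\]

The four-velocity $u$ is future-directed with $|u|^2=-1$. A dot denotes
$\nabla_u$. We call $X$ \emph{spatial} if $u\cdot X=0$, and we set
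$\Pi X=X+(u\cdot X)u$. Define
\[
(X\times Y)^\alpha:=-\eps^{\alpha\beta\gamma\delta}u_\beta X_\gamma Y_\delta,
\qquad
(\vort X)^\alpha:=-\eps^{\alpha\beta\gamma\delta}u_\beta\partial_\gamma X_\delta .
\]
Thus $X\times Y$ is the Euclidean cross product of $\Pi X$ and $\Pi Y$ in
$u^\perp$. In particular $X\times u=0$, and
$X\times(Y\times Y')=(X\cdot Y')Y-(X\cdot Y)Y'$ for spatial $Y,Y'$. Also
$\vort(fX)=f\vort X+\nabla f\times X$ and $\vort\nabla f=0$.

The velocity gradient $M$, its adjoint, and the quantities derived from it are
\[
MX:=\nabla_Xu,\quad M^*X:=X^\kappa\nabla u_\kappa,\quad
a:=\dot u=Mu,\quad \Theta:=\dive u=\tr M,\quad \omega:=\vort u .
\]
Since $|u|^2=-1$, we have $M^*u=0$, and every $MX$ is spatial. The symbol
$\Lie=d\,i_u+i_ud$ always denotes the Lie derivative \emph{of a form}. On
one-forms, $\Lie X=\dot X+M^*X$; in particular $\Lie u=a$. Commuting derivatives
gives
\begin{equation}\label{E:divdot}
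\dive\dot X=\nabla_u\dive X+(\partial_\lambda X^\kappa)\partial_\kappa u^\lambda,
\qquad \dive a=\dot\Theta+\tr M^2 .
\end{equation}

\subsection{The fluid variables and the acoustical metric}

The energy density $\rho$, pressure $p$, number density $n>0$, temperature
$\theta$, enthalpy $H>0$, and sound speed $0<c\le1$ are related by
\[
H=\frac{\rho+p}{n}=\frac{\partial\rho}{\partial n}\Big|_s,\qquad
dH=\frac{dp}{n}+\theta\,ds,\qquad c^2=\frac{\partial p}{\partial\rho}\Big|_s .
\]
We regard them as smooth functions of $s$ and $h:=\ln(H/\overline H)$, where
$\overline H>0$ is a constant. The subscripts $;h$ and $;s$ denote the
corresponding partial derivatives. At fixed $s$ we have $dp=n\,dH$ and
$d\rho=H\,dn$, so $n_{;h}=c^{-2}n$. We set
\begin{gather*}
S:=\nabla s,\qquad \varpi:=\vort(Hu)=H\omega,\qquad \sigma:=c^{-2}\nabla h,\\
q:=\theta/H,\qquad b:=\theta-\theta_{;h},\qquad k:=b_{;h}-c^{-2}b,\qquad
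m:=2c^{-3}c_{;s}\dot h .
\end{gather*}
The acoustical metric is given by
$(g^{-1})^{\alpha\beta}=c^2\eta^{\alpha\beta}+(c^2-1)u^\alpha u^\beta$. Its wave
operator $\square_g$ acts on the components $u^\alpha$ as on scalar functions.

\begin{definition}[Modified fluid variables, \cite{DS}]\label{D:mod}
With $Z:=\Theta S-M^*S+(S\cdot\nabla h)u$, let
\[
\cC:=\vort\varpi-\sigma\times\varpi+bZ,\qquad
\cD:=\frac1n\big\{\dive S+(1-c^{-2})\,S\cdot\nabla h\big\}.
\]
\end{definition}

\subsection{The first-order formulation}

As in \cite{DS}, the relativistic Euler equations are
\begin{equation}\label{E:euler}
\dot h=-c^2\Theta,\qquad a=qS-\nabla h-\dot h\,u,\qquad \dot s=0,\qquad |u|^2=-1 .
\end{equation}
Thus $S$ is spatial, $\dot n=-n\Theta$, and $a\cdot S=q|S|^2-S\cdot\nabla h$. We
use these facts, and the symmetry $\partial_\alpha S_\beta=\partial_\beta S_\alpha$,
without further comment.

\section{The wave-transport-div-curl formulation}\label{S:statement}

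The standard $g$-null forms are
\[
\Qg(\phi,\psi):=(g^{-1})^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\psi,
\qquad
\fQ_{\mu\nu}(\phi,\psi):=\partial_\mu\phi\,\partial_\nu\psi
-\partial_\nu\phi\,\partial_\mu\psi .
\]
A \emph{$g$-null form} is a linear combination of these, with coefficients
depending on $(h,s,u,S,\varpi)$ but not on their derivatives. Examples are
$\nabla\phi\times\nabla\psi$, hence
$\nabla h\times M^*\varpi=\varpi^\kappa\,\nabla h\times\nabla u_\kappa$, and the
following two scalars and six one-forms:
\begin{align*}
N_1&:=\Theta^2-\tr M^2, & N_1&=\fQ_{\kappa\lambda}(u^\kappa,u^\lambda),\\
N_2&:=\Theta\dive S-(\partial_\lambda S^\kappa)\partial_\kappa u^\lambda,
 & N_2&=\fQ_{\kappa\lambda}(S^\kappa,u^\lambda),\\
N_3&:=\Theta\nabla h-M^*\nabla h, & (N_3)_\alpha&=\fQ_{\alpha\lambda}(h,u^\lambda),\\
N_4&:=(\dive S)\nabla h-\nabla_{\nabla h}S,
 & (N_4)_\alpha&=\fQ_{\alpha\lambda}(h,S^\lambda),\\
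N_5&:=\Theta M^*S-M^*M^*S,
 & (N_5)_\alpha&=S^\kappa\fQ_{\alpha\lambda}(u_\kappa,u^\lambda),\\
N_6&:=\Theta MS-MMS,
 & (N_6)_\alpha&=S^\kappa\fQ_{\kappa\lambda}(u_\alpha,u^\lambda),\\
N_7&:=\dot h\,MS-(S\cdot\nabla h)a,
 & (N_7)_\alpha&=S^\kappa u^\lambda\fQ_{\kappa\lambda}(u_\alpha,h),\\
N_8&:=(a\cdot S)\nabla h-\dot h\,M^*S,
 & (N_8)_\alpha&=S^\kappa u^\lambda\fQ_{\alpha\lambda}(h,u_\kappa).
\end{align*}
We also abbreviate two expressions that are at most linear in $(\partial h,\partial u)$:
\[
R:=bZ+(1-c^{-2})\nabla h\times\varpi-a\times\varpi+H^{-1}|\varpi|^2u,\qquad
W:=(S\cdot\nabla h)S-|S|^2\nabla h .
\]

\begin{theorem}[The Disconzi--Speck formulation]\label{T:main}
Every $C^3$ solution $(h,s,u)$ of \eqref{E:euler} satisfies the following
equations.

\smallskip\noindent\underline{\textbf{Wave equations}}.
\begin{align}
\square_gh&=nc^2q\,\cD+\fQ_{(h)}+\fL_{(h)},\label{E:waveh}\\
\square_gu&=-\frac{c^2}{H}\,\cC+\fQ_{(u)}+\fL_{(u)},\label{E:waveu}\\
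\square_gs&=nc^2\cD+\fL_{(s)}.\label{E:waves}
\end{align}

\noindent\underline{\textbf{Transport equations}}.
\begin{align}
\dot S&=-M^*S,\label{E:S}\\
\dot\varpi&=M\varpi-\Theta\varpi+(q\,\varpi\cdot S-\varpi\cdot\nabla h)u
-b\,\nabla h\times S.\label{E:varpi}
\end{align}

\noindent\underline{\textbf{Transport-div-curl systems}}.
\begin{align}
\dot\cD&=\frac2nN_2+\frac{u\cdot N_4}{nc^2}+\frac{S\cdot\cC}{nH}
+\fQ_{(\cD)}+\fL_{(\cD)},\label{E:D}\\
\vort S&=0,\label{E:curlS}\\
\dive\varpi&=-\varpi\cdot\nabla h+2q\,\varpi\cdot S,\label{E:divvarpi}\\
\dot\cC&=M\cC-2\Theta\,\cC+(a\cdot\cC)u+2\,\nabla\varpi^\kappa\times\nabla u_\kappa
-b\{N_4+2(u\cdot N_4)u\}\label{E:C}\\
&\quad+bn\dot h\,\cD\,u+bq\{(\dive S)S-\nabla_SS\}+\fQ_{(\cC)}+\fL_{(\cC)}.\notag
\end{align}
Here the $g$-null forms are
\begin{align*}
\fQ_{(h)}&:=-c^{-1}c_{;h}\Qg(h,h)+c^2N_1,\\
\fQ_{(u)}&:=N_3-c^2N_1u-(1+c^{-1}c_{;h})\Qg(h,u),\\
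\fQ_{(\cD)}&:=-\frac{S\cdot N_3}{nc^2},\\
\fQ_{(\cC)}&:=-2(1+c^{-2})\nabla h\times M^*\varpi+k\{N_8+c^{-2}\Qg(h,h)S\}\\
&\qquad+b\{N_1S-2N_5-(u\cdot N_5)u-N_6-N_7\},
\end{align*}
and the terms that are at most linear in $(\partial h,\partial u)$ are
\begin{align*}
\fL_{(h)}&:=\{(1-c^2)q+c^2q_{;h}-cc_{;s}\}S\cdot\nabla h+c^2q_{;s}|S|^2,\\
\fL_{(u)}&:=\frac{c^2}{H}R+(c^2q-cc_{;s})MS+q(M^*S-\Theta S)
+(2c^{-1}c_{;h}q+2c^{-1}c_{;s}-q_{;h})\dot h\,S,\\
\fL_{(s)}&:=(1-c^2-cc_{;h})S\cdot\nabla h-cc_{;s}|S|^2,\\
\fL_{(\cD)}&:=-\frac{S\cdot R}{nH}-\frac{2q}{n}S\cdot MS
+\frac1n(2c^{-1}c_{;s}-c^2q_{;h}+q)\Theta|S|^2,\\
\fL_{(\cC)}&:=\frac2H(a\cdot\varpi)\varpi+2q\,S\times M^*\varpi-m\,S\times\varpi
+\frac bHM(S\times\varpi)\\
&\qquad-q|S|^2\{b(a+\dot h\,u)+k\nabla h\}+(b_{;s}+bq_{;h})W-b_{;s}\dot h|S|^2u .
\end{align*}
\end{theorem}

\begin{remark}[Structure of the inhomogeneous terms]
Regard $\cC$ and $\cD$ as unknowns in their own right. Then each right-hand side
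is at most quadratic in the first derivatives of $(h,s,u,S,\varpi)$, and all of
its quadratic terms are $g$-null forms. In Sect.\,\ref{S:compare} we check that
the terms $\fQ_{(\cdot)}$ and $\fL_{(\cdot)}$ equal those of
\cite[Theorem~3.1]{DS}, once two misprints there are corrected.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The wave equations are Prop.\,\ref{P:wave}. Equations \eqref{E:S}, \eqref{E:D},
and \eqref{E:curlS} are Prop.\,\ref{P:entropy}. Equations \eqref{E:varpi} and
\eqref{E:divvarpi} are Prop.\,\ref{P:varpi}, and \eqref{E:C} is Prop.\,\ref{P:C}.
\end{proof}

From now on $(h,s,u)$ is a $C^3$ solution of \eqref{E:euler}. Then $S$, $\varpi$,
$\sigma$, and $M$ are $C^2$, which justifies each differentiation below.

\section{Preliminary identities}\label{S:prelim}

The \emph{electric} and \emph{magnetic} parts of a two-form $F$ are the spatial
vectors
\[
E[F]:=i_uF,\qquad
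B[F]^\alpha:=-\tfrac12\eps^{\alpha\beta\gamma\delta}u_\beta F_{\gamma\delta}.
\]
Thus $B[dX]=\vort X$ and $B[X\wedge Y]=X\times Y$, and the parts of $du$ are $a$
and $\omega$. We use the two operators
\[
\cT X:=\dot X-MX+\Theta X-(a\cdot X)u,\qquad
\cK X:=\vort X+a\times X-(\omega\cdot X)u .
\]

\begin{lemma}[Maxwell's identities in the fluid frame]\label{L:maxwell}
Let $F$ be a $C^1$ two-form with parts $E$ and $B$, and let $X$ be a spatial
$C^1$ vectorfield. Then
\begin{align}
i_XF&=B\times X+(E\cdot X)u,\label{E:contract}\\
\tfrac12\eps^{\alpha\beta\gamma\delta}X_\beta F_{\gamma\delta}
&=\{E\times X-(B\cdot X)u\}^\alpha,\label{E:dual}\\
\partial_\beta(\eps^{\alpha\beta\gamma\delta}u_\gamma X_\delta)
&=(\cK X)^\alpha,\label{E:K}\\
\cT B&=B[\Lie F]+a\times E &&\text{(Faraday)},\label{E:faraday}\\
\partial_\beta F^{\alpha\beta}
&=\{\cK B+\dot E+\Theta E-ME-(\dive E)u\}^\alpha
&&\text{(Amp\`ere)},\label{E:ampere}\\
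\dive B&=a\cdot B+\omega\cdot E\quad\text{if }dF=0
&&\text{(Gauss)}.\label{E:gauss}
\end{align}
\end{lemma}

\begin{proof}
At a given point, choose an oriented orthonormal frame with $e_0=u$. In it,
$F_{0i}=E_i$, $F_{ij}=\eps_{ijl}B_l$, and $\eps^{0ijl}=-\eps_{ijl}$. Reading off
components gives \eqref{E:contract}, \eqref{E:dual}, and
\begin{equation}\label{E:split}
F^{\alpha\beta}=\eps^{\alpha\beta\gamma\delta}u_\gamma B_\delta
+E^\alpha u^\beta-u^\alpha E^\beta .
\end{equation}
In \eqref{E:K}, the derivative falling on $X$ gives $\vort X$. The derivative
falling on $u$ gives $a\times X-(\omega\cdot X)u$, by \eqref{E:dual} applied to
$du$. The divergence of \eqref{E:split} is then \eqref{E:ampere}.

Next, Lie differentiate the definition of the vectorfield $B$. The Lie
derivative of $\eps^{\alpha\beta\gamma\delta}$ is
$-\Theta\eps^{\alpha\beta\gamma\delta}$, and that of $u_\beta$ is $a_\beta$. Hence
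\[
(\dot B-MB)^\alpha=-\Theta B^\alpha+B[\Lie F]^\alpha
-\tfrac12\eps^{\alpha\beta\gamma\delta}a_\beta F_{\gamma\delta},
\]
which is \eqref{E:faraday} by \eqref{E:dual}. Finally, if $dF=0$, then
$\dive B=-\frac14\eps^{\alpha\beta\gamma\delta}(du)_{\alpha\beta}F_{\gamma\delta}$.
In the frame above this equals $a\cdot B+\omega\cdot E$.
\end{proof}

\begin{lemma}[Consequences of the Euler equations]\label{L:euler}
For spatial $X$,
\begin{gather}
MX-M^*X=\omega\times X+(a\cdot X)u,\label{E:skew}\\
Z=\Theta S-MS+\omega\times S+q|S|^2u,\label{E:Z}\\
\Lie S=0,\qquad i_u\sigma=-\Theta,\qquad \Lie\sigma=-\nabla\Theta+mS,\label{E:sigma}\\
H\,\cK\omega=\cC-R.\label{E:KC}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{E:skew} is \eqref{E:contract} for $F=du$, and \eqref{E:Z} follows
by taking $X=S$. We have $\Lie S=d\dot s=0$ and $i_u\sigma=c^{-2}\dot h=-\Theta$.
Since $d\sigma=2c^{-3}c_{;s}\,dh\wedge S$, we have $i_ud\sigma=mS$, and Cartan's
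formula completes \eqref{E:sigma}. Finally,
$H\vort\omega=\vort\varpi-\nabla h\times\varpi
=\cC-bZ-(1-c^{-2})\nabla h\times\varpi$, which gives \eqref{E:KC}.
\end{proof}

\section{Wave equations}\label{S:wave}

\begin{proposition}[Covariant wave equations]\label{P:wave}
Equations \eqref{E:waveh}--\eqref{E:waves} hold.
\end{proposition}

\begin{proof}
For a function $\phi$, put $G\phi:=\nabla\phi+(1-c^{-2})\dot\phi\,u$, so that
$\Qg(\phi,\psi)=c^2G\phi\cdot\nabla\psi$. By \eqref{E:euler},
\begin{equation}\label{E:Gh}
Gs=S,\qquad Gh=qS-a+\Theta u .
\end{equation}
In the rest frame $g=\mathrm{diag}(-1,c^{-2},c^{-2},c^{-2})$, so
$|\det g|^{1/2}=c^{-3}$. Therefore
\begin{equation}\label{E:box}
\square_g\phi=c^3\dive(c^{-1}G\phi)
=c^2\dive G\phi-c^{-1}c_{;h}\Qg(h,\phi)-cc_{;s}\,S\cdot\nabla\phi .
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Proof of \eqref{E:waveh} and \eqref{E:waves}}:
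By \eqref{E:Gh} and \eqref{E:divdot}, we have $\dive Gs=\dive S$ and
\[
\dive Gh=\dive(qS)+N_1=q\dive S+q_{;h}S\cdot\nabla h+q_{;s}|S|^2+N_1 .
\]
Insert these in \eqref{E:box}, and use $c^2\dive S=nc^2\cD+(1-c^2)S\cdot\nabla h$
and $\Qg(h,s)=c^2S\cdot\nabla h$.

\smallskip\noindent$\bullet$ \textbf{Proof of \eqref{E:waveu}}:
Let $\Lambda^\alpha:=\dive G(u^\alpha)$, so that
$\Lambda=\partial^\kappa\partial_\kappa u+(\nabla_u+\Theta)(a-c^{-2}a)$.
Amp\`ere's identity for $du$, together with \eqref{E:divdot}, reads
\[
\nabla\Theta-\partial^\kappa\partial_\kappa u
=\cK\omega+(\nabla_u+\Theta)a-Ma-(\dot\Theta+\tr M^2)u .
\]
Hence
\[
\Lambda=-\cK\omega+(\tr M^2)u+Ma+\Pi\nabla\Theta-(\nabla_u+\Theta)(c^{-2}a).
\]
By \eqref{E:euler}, $c^{-2}a=c^{-2}qS-\sigma+\Theta u$. Applying $\Lie$ and using
\eqref{E:sigma}, we get
\[
\nabla_u(c^{-2}a)+c^{-2}M^*a=\Pi\nabla\Theta+\Theta a+\{\nabla_u(c^{-2}q)-m\}S .
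\]
Combining the last two identities gives
\[
c^2\Lambda=-c^2\cK\omega+c^2(\tr M^2)u+c^2M(a-\Theta u)+(M^*a-\Theta a)
+c^2\{m-\nabla_u(c^{-2}q)\}S .
\]
By \eqref{E:Gh} and \eqref{E:euler}, the last three terms are
\begin{align*}
c^2M(a-\Theta u)&=c^2q\,MS-\Qg(h,u),\\
M^*a-\Theta a&=q(M^*S-\Theta S)+N_3-c^2\Theta^2u,\\
c^2\{m-\nabla_u(c^{-2}q)\}S&=(2c^{-1}c_{;s}+2c^{-1}c_{;h}q-q_{;h})\dot h\,S .
\end{align*}
Now \eqref{E:KC} and \eqref{E:box} give \eqref{E:waveu}.
\end{proof}

\section{Transport equations for the entropy gradient and its modified
divergence}\label{S:entropy}

\begin{proposition}[The system for the entropy gradient]\label{P:entropy}
Equations \eqref{E:S}, \eqref{E:D}, and \eqref{E:curlS} hold.
\end{proposition}

\begin{proof}
Equation \eqref{E:S} says that $\Lie S=0$, and \eqref{E:curlS} holds because $S$
is a gradient. By \eqref{E:skew},
\[
\dot S=-MS+\omega\times S+(a\cdot S)u .
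\]
We take the divergence of this equation. Put
$\tau:=(\partial_\lambda S^\kappa)\partial_\kappa u^\lambda$. Then
$\dive(MS)=\tau+S\cdot\nabla\Theta$. Since
$(\omega\times S)^\beta=S_\alpha\eps^{\alpha\beta\gamma\delta}u_\gamma\omega_\delta$
and $\partial S$ is symmetric, \eqref{E:K} gives
$\dive(\omega\times S)=S\cdot\cK\omega$. Thus, by \eqref{E:divdot},
\[
\nabla_u\dive S=-2\tau-S\cdot\nabla\Theta+S\cdot\cK\omega+(\nabla_u+\Theta)(a\cdot S).
\]
By \eqref{E:sigma},
\[
-S\cdot\nabla\Theta=\nabla_u(S\cdot\sigma)-\dot S\cdot\sigma+S\cdot M^*\sigma-m|S|^2 .
\]
Now $n\cD=\dive S-S\cdot\sigma-a\cdot S+q|S|^2$ and
$n\dot\cD=(\nabla_u+\Theta)(n\cD)$. Therefore
\begin{align*}
n\dot\cD&=\{\Theta\dive S-2\tau-\dot S\cdot\sigma\}+S\cdot(M^*\sigma-\Theta\sigma)\\
&\quad+S\cdot\cK\omega-m|S|^2+(\nabla_u+\Theta)(q|S|^2).
\end{align*}
Since $c^{-2}u\cdot N_4=-\Theta\dive S-\dot S\cdot\sigma$, the first line is
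$2N_2+c^{-2}u\cdot N_4-c^{-2}S\cdot N_3$. In the second line, use \eqref{E:KC},
$m=-2c^{-1}c_{;s}\Theta$, $\dot q=-c^2q_{;h}\Theta$, and
$S\cdot\dot S=-S\cdot MS$. The result is $H^{-1}S\cdot\cC+n\fL_{(\cD)}$, which
proves \eqref{E:D}.
\end{proof}

\section{Transport equation for the vorticity}\label{S:varpi}

\begin{proposition}[Transport and divergence of the vorticity]\label{P:varpi}
Equations \eqref{E:varpi} and \eqref{E:divvarpi} hold. Moreover,
\begin{equation}\label{E:Y}
\Lie\varpi=Y-\Theta\varpi,\qquad\text{where }Y:=2M\varpi+b\,a\times S .
\end{equation}
\end{proposition}

\begin{proof}
The closed two-form $\Omega:=d(Hu)$ has magnetic part $\varpi$. By
\eqref{E:euler}, its electric part is $H(\dot h\,u+\nabla h+a)=\theta S$. Hence
$\Lie\Omega=d(\theta S)=\theta_{;h}\,dh\wedge S$. Since
$a\times S=-\nabla h\times S$, the Faraday and Gauss identities give
\[
\cT\varpi=b\,a\times S,\qquad \dive\varpi=a\cdot\varpi+q\,\varpi\cdot S .
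\]
As $a\cdot\varpi=q\,\varpi\cdot S-\varpi\cdot\nabla h$, these are \eqref{E:varpi}
and \eqref{E:divvarpi}. Because $\omega\times\varpi=0$, \eqref{E:skew} gives
\begin{equation}\label{E:Mvarpi}
M\varpi=M^*\varpi+(a\cdot\varpi)u ,
\end{equation}
and so $\Lie\varpi=\dot\varpi+M^*\varpi=\cT\varpi+2M\varpi-\Theta\varpi$.
\end{proof}

\section{Transport equation for the modified vorticity of the vorticity}\label{S:C}

\begin{proposition}[The equation for $\cC$]\label{P:C}
Equation \eqref{E:C} holds.
\end{proposition}

\begin{proof}
We must compute $(\cT+\Theta)\cC=\dot\cC-M\cC+2\Theta\,\cC-(a\cdot\cC)u$.

\smallskip\noindent$\bullet$ \textbf{Step 1: Faraday's identity}.
Let $F:=d\varpi-\sigma\wedge\varpi$, so that $\cC=B[F]+bZ$. Since $\varpi$ is
spatial, \eqref{E:sigma} and \eqref{E:Y} give $E[F]=\Lie\varpi+\Theta\varpi=Y$ and
\begin{align*}
\Lie F&=d(Y-\Theta\varpi)+(d\Theta-mS)\wedge\varpi-\sigma\wedge(Y-\Theta\varpi)\\
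&=-\Theta F+dY-\sigma\wedge Y-m\,S\wedge\varpi .
\end{align*}
By \eqref{E:faraday},
\[
(\cT+\Theta)B[F]=\vort Y+(a-\sigma)\times Y-m\,S\times\varpi .
\]
Insert the definition of $Y$ and add $(\cT+\Theta)(bZ)$. Since
$\nabla b-b\sigma=k\nabla h+b_{;s}S$ and $\dot b+\Theta b=k\dot h$, we obtain
\begin{equation}\label{E:master}
(\cT+\Theta)\cC=2J_1+kJ_2+b_{;s}J_3+bJ_4-m\,S\times\varpi,
\end{equation}
where
\begin{align*}
J_1&:=\vort(M\varpi)+(a-\sigma)\times M\varpi, &
J_2&:=\nabla h\times(a\times S)+\dot h\,Z,\\
J_3&:=S\times(a\times S), &
J_4&:=\vort(a\times S)+a\times(a\times S)+\cT Z .
\end{align*}

\smallskip\noindent$\bullet$ \textbf{Step 2: The terms $J_1$, $J_2$, $J_3$}.
By \eqref{E:Mvarpi}, $M\varpi=\varpi^\kappa\nabla u_\kappa+(a\cdot\varpi)u$. The
product rule for $\vort$ and \eqref{E:euler} give
\begin{equation}\label{E:J1}
J_1=\nabla\varpi^\kappa\times\nabla u_\kappa+H^{-1}(a\cdot\varpi)\varpi
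+\{qS-(1+c^{-2})\nabla h\}\times M^*\varpi .
\end{equation}
Expanding the triple products, and using \eqref{E:euler} and \eqref{E:Gh}, we find
\begin{align}
J_2&=(S\cdot\nabla h)(a+\dot h\,u)+\{(\Theta u-a)\cdot\nabla h\}S-\dot h\,M^*S\notag\\
&=c^{-2}\Qg(h,h)S-(S\cdot\nabla h)\nabla h-\dot h\,M^*S\notag\\
&=c^{-2}\Qg(h,h)S+N_8-q|S|^2\nabla h,\label{E:J2}\\
J_3&=|S|^2a-(a\cdot S)S=W-\dot h|S|^2u .\label{E:J3}
\end{align}

\smallskip\noindent$\bullet$ \textbf{Step 3: The term $J_4$ modulo $u$}.
Write $\equiv$ for equality up to a multiple of $u$. The two-form $a\wedge S$ has
electric part $0$ and magnetic part $a\times S$. By Amp\`ere's identity and
\eqref{E:divdot},
\[
\vort(a\times S)+a\times(a\times S)
\equiv\nabla_Sa-(\dot\Theta+\tr M^2)S+(\dive S)a-\nabla_aS .
\]
Applying $\Lie$ to $M^*S=S^\kappa du_\kappa$ gives
$\Lie(M^*S)=M^*\dot S+S^\kappa\nabla a_\kappa$. By \eqref{E:S}, this means that
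$\nabla_u(M^*S)=S^\kappa\nabla a_\kappa-2M^*M^*S$. So, by the definition of $Z$,
\[
\cT Z\equiv(\dot\Theta+\Theta^2)S-S^\kappa\nabla a_\kappa-2N_5+(S\cdot\nabla h)a-MZ .
\]
When we add the last two displays, $\dot\Theta$ cancels and the derivatives of
$a$ combine into $da$:
\begin{equation}\label{E:J4a}
J_4\equiv i_S\,da+\{(\dive S)a-\nabla_aS\}-MZ+N_1S-2N_5+(S\cdot\nabla h)a .
\end{equation}
By \eqref{E:euler}, $da=q_{;h}\,dh\wedge S-d\dot h\wedge u-\dot h\,du$, and
$i_S(d\dot h\wedge u)\equiv0$. Using this, \eqref{E:euler}, \eqref{E:S}, and
\eqref{E:Z}, we see that the first three terms in \eqref{E:J4a} are
\begin{align*}
i_S\,da&\equiv q_{;h}W-\dot h\,MS+\dot h\,M^*S,\\
(\dive S)a-\nabla_aS&\equiv q\{(\dive S)S-\nabla_SS\}-N_4-\dot h\,M^*S,\\
-MZ&=-N_6+M(S\times\omega)-q|S|^2a .
\end{align*}
Hence $J_4=J+\mu u$ for some function $\mu$, where
\begin{align}
J&:=-N_4-2N_5+q\{(\dive S)S-\nabla_SS\}+q_{;h}W\label{E:J}\\
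&\qquad+N_1S-N_6-N_7+H^{-1}M(S\times\varpi)-q|S|^2a .\notag
\end{align}

\smallskip\noindent$\bullet$ \textbf{Step 4: The $u$-component of $J_4$}.
Cross products and values of $\vort$ are spatial, and $u\cdot Z=-q|S|^2$ by
\eqref{E:Z}. Therefore
\[
u\cdot J_4=u\cdot\cT Z=(\nabla_u+\Theta)(u\cdot Z)
=-\dot q|S|^2-2q\,S\cdot\dot S-q\Theta|S|^2 .
\]
The second line of \eqref{E:J} is spatial, so
\[
u\cdot J=-u\cdot N_4-2u\cdot N_5-q\,S\cdot\dot S-\dot q|S|^2 .
\]
Subtracting,
\[
\mu=u\cdot J-u\cdot J_4=-u\cdot N_4-2u\cdot N_5+q\,S\cdot\dot S+q\Theta|S|^2 .
\]
This already has the required structure. To put it in the form used in \cite{DS},
note that $u\cdot N_4=\dot h\dive S-\nabla h\cdot\dot S$,
$u\cdot N_5=a\cdot(\Theta S+\dot S)$, and $u\cdot\dot S=-a\cdot S$. With
$a+\nabla h=qS-\dot h\,u$ and
$n\dot h\,\cD=\dot h\dive S+(\dot h+\Theta)S\cdot\nabla h$, these give
\begin{align*}
u\cdot(N_4-N_5)&=\dot h\dive S-q\,S\cdot\dot S-(\dot h+\Theta)\,a\cdot S\\
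&=n\dot h\,\cD-q\,S\cdot\dot S-(\dot h+\Theta)q|S|^2 .
\end{align*}
Thus
\begin{equation}\label{E:mu}
\mu=-2u\cdot N_4-u\cdot N_5+n\dot h\,\cD-q\dot h|S|^2 .
\end{equation}
Substituting \eqref{E:J1}--\eqref{E:J3}, \eqref{E:J}, and \eqref{E:mu} into
\eqref{E:master} gives \eqref{E:C} term by term. This completes the proof of the
proposition, and of Theorem~\ref{T:main}.
\end{proof}

\section{Comparison with the original statement}\label{S:compare}

This section is not needed for the proof. It matches Theorem~\ref{T:main} with
\cite[Theorem~3.1]{DS} as printed in the arXiv version. The index expressions
there become ours through the definitions in Sects.\,\ref{S:setup} and
\ref{S:statement} and the identity
\[
\eps^{\alpha\beta\gamma\delta}(\partial_\beta u_\gamma)\varpi_\delta
=\{a\times\varpi-H^{-1}|\varpi|^2u\}^\alpha,
\]
which is a case of \eqref{E:dual}. The two statements then differ only by three
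regroupings and two corrections.

\subsection{Regroupings}
\begin{enumerate}
\item In $\fL_{(u)}$, \cite{DS} has the terms
\[
(1-c^2)q\{H^{-1}S\times\varpi-(a\cdot S)u\}+q\,MS+c^2q\,M^*S .
\]
By \eqref{E:skew}, their sum is $c^2q\,MS+q\,M^*S$.

\item In $\fQ_{(\cC)}$, \cite{DS} has the terms
\[
c^{-2}M(\nabla h\times\varpi)-(c^{-2}+2)\nabla h\times M^*\varpi
-c^{-2}N_3\times\varpi .
\]
Every $3\times3$ matrix $A$ satisfies
$A(X\times X')+A^{T}X\times X'+X\times A^{T}X'=(\tr A)\,X\times X'$. Taking
$A=M|_{u^\perp}$, $X=\Pi\nabla h$, and $X'=\varpi$ shows that the sum is
$-2(1+c^{-2})\nabla h\times M^*\varpi$.

\item In $\fL_{(\cC)}$, \cite{DS} has three additional terms, which add up to
$-q\Theta\,S\times\varpi+c^{-2}q\,\Pi V$ with
$V^\alpha=\eps^{\alpha\beta\gamma\delta}S_\beta(\partial_\gamma h)\varpi_\delta$.
By \eqref{E:dual} for $dh\wedge\varpi$, we have $\Pi V=-\dot h\,S\times\varpi$.
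So these terms cancel.
\end{enumerate}

\subsection{Corrections}
\begin{enumerate}
\item Through $R$, our $\fL_{(u)}$ contains $-c^2H^{-1}b\,M^*S$. This term has
the opposite sign in \cite[Theorem~3.1]{DS}. Our sign is the one derived in
\cite[Sect.\,5]{DS}.

\item Our $\fQ_{(\cC)}$ contains $-b\{2N_5+(u\cdot N_5)u\}$, where \cite{DS}
prints $-b\{N_5+(u\cdot N_5)u\}$. That is, the factor
$(\eta^{-1})^{\alpha\kappa}+u^\alpha u^\kappa$ there should be
$2(\eta^{-1})^{\alpha\kappa}+u^\alpha u^\kappa$. This agrees with
\cite[Sect.\,8]{DS}, where the eleventh and twelfth groups of quadratic terms
each contribute $-bN_5$.
\end{enumerate}
Neither discrepancy vanishes identically unless $b$ does. Indeed, at a point
where $u=\partial_t$ and $\partial_iu^j=\delta_i^j$, we have $\Pi M^*S=S$ and
$\Pi N_5=2S$. The first correction changes a linear term and the second changes
the coefficient of a null form, so the structural conclusions of \cite{DS} are
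unaffected.

\end{document}
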